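\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\title{Restriction theorems for tensors\\ and their Harder--Narasimhan filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

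This paper studies how the slope stability of a tensor, and its canonical destabilizing filtration, behave under restriction to subvarieties. For sheaves, the theorems of Grauert--M\"ulich, Mehta--Ramanathan, Flenner and Bogomolov--Langer are the standard way to reduce a problem to the case of curves (cf.\ \cite[Chapters 3 and 7]{HL}). We prove analogues of the four theorems for sheaves of any rank carrying tensors of any type.

\subsection*{Tensors and maximal instability}

A tensor, in the sense of Schmitt \cite{Sch} and G\'omez--Sols \cite{GS}, is a sheaf $E$ with a multilinear map $\varphi$. Its slope stability depends on a parameter $\tau$ and is tested on weighted filtrations $\lambda$ of $E$, through the function
\[
f_\tau(\lambda)=\deg\lambda+\tau\,\lambda(\varphi)\; ,
\]
where $\lambda(\varphi)$ is the Hilbert--Mumford weight. Following Kempf \cite{Ke}, the Harder--Narasimhan filtration of an unstable tensor is the one which maximizes $f_\tau(\lambda)/\|\lambda\|$. This point of view is developed in \cite{BT,Za,Ha}; see also the survey \cite{AH}.

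Zamora \cite{Za} identifies Kempf and Harder--Narasimhan filtrations in several moduli problems, and names restriction theorems as a hoped-for application in new cases. He also isolates the difficulty, which appears in rank $3$ (cf.\ \cite[Section 2.5]{Za}): the weight $\lambda(\varphi)$ is not linear in the weights of the filtration. Stability then cannot be tested on single subsheaves, and there is no abelian category in which to argue.

The restriction theorems that we know of avoid this difficulty. They concern sheaves \cite{MR1,MR2,Fl,Bo,La}, Higgs bundles \cite{Si}, principal bundles \cite{BG} and framed sheaves \cite{Sa}, where filtrations with one step suffice. For general tensors, Pustetto \cite{Pu} proves a Mehta--Ramanathan theorem after replacing slope stability by variants tested on subsheaves. This leaves the question

\medskip
\noindent\textbf{Do slope stability of tensors and their Harder--Narasimhan filtrations survive restriction to hypersurfaces of large degree?}
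\medskip

We answer it for \emph{decorated sheaves} (Definition \ref{decorated}). These include tensors, twisted Higgs sheaves, quiver sheaves and decorated principal bundles. The \emph{type} $(r,s,m)$ of a decorated sheaf records its rank, a bound for the degree of its tensors, and the number of stability parameters.

Throughout, $X\subset\PP^N$ is a smooth projective variety of dimension $n\geq2$ over an algebraically closed field $k$, and $H$ is the hyperplane class. On a complete intersection of $c$ hypersurfaces of degree $d$ in $X$, we divide all degrees by $d^c$. With ordinary degrees, this amounts to replacing $\tau$ by $d^c\tau$.

\subsection*{$\bullet$ Characteristic zero: a uniform bound}

\begin{mainthm}\label{A}
Let $\operatorname{char}k=0$. There is an integer $d_0$, depending only on $X\subset\PP^N$ and on $(r,s,m)$, with the following property. Let $\SE$ be a decorated sheaf of type $(r,s,m)$, let $\tau\in\RR^m_{\geq0}$, and let $Y\subset X$ be a general complete intersection of $c\leq n-1$ hypersurfaces of degree $d\geq d_0$. Then the Harder--Narasimhan filtration of $\SE|_Y$ is the restriction of that of $\SE$, with the same weights. In particular, $\SE$ is $\tau$-semistable if and only if $\SE|_Y$ is.
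\end{mainthm}

The bound is given in \eqref{bound}. It involves neither the Chern classes of the sheaf, nor the tensors, nor the parameter $\tau$.

\subsection*{$\bullet$ Arbitrary characteristic: all normal divisors}

\begin{mainthm}\label{B}
Let $\SE$ be a $\tau$-semistable decorated sheaf with underlying sheaf $E$, in any characteristic. There are an integer $d_1$ and finitely many subvarieties $\Sigma_i\subset X$ of codimension $2$ with the following property. Let $d\geq d_1$, and let $D\in|dH|$ be any normal divisor such that $E|_D$ is torsion free.
\begin{enumerate}
\item If $\SE$ is $\tau$-stable, then $\SE|_D$ is $\tau$-stable.
\item If $D$ contains no $\Sigma_i$, then $\SE|_D$ is $\tau$-semistable.
\end{enumerate}
\end{mainthm}

\subsection*{Conclusions}

The classical proofs use that there are no maps from a semistable sheaf to one of smaller slope. Lemma \ref{key} replaces this fact for tensors. A map which lowers the Harder--Narasimhan filtration is nilpotent, so it has a monodromy weight filtration (cf.\ \cite[1.6]{De}). If the map preserves the leading terms of the tensors, this second filtration can be used to improve the first one. The use of an auxiliary instability flag to bound degrees goes back to Bogomolov and to Ramanan--Ramanathan \cite{RR}.

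Lemma \ref{key} yields a Grauert--M\"ulich theorem (Theorem \ref{GM}): on a generic curve, each step of the filtration with a large gap in the weights comes from $X$. For tensors the gaps can be arbitrarily small. Proposition \ref{gap} shows that every step has a gap of definite size for \emph{some other} value of $\tau$, and this is what makes $d_0$ independent of $\tau$. The remaining part of the proof of Theorem \ref{A} follows Flenner's plan. The proof of Theorem \ref{B} starts from the elementary modification used by Bogomolov and Langer, which was applied to the extension of pencils in \cite{Pa}.

We do not obtain a uniform bound for stability, and $d_1$ is not explicit. Section \ref{beyond} shows that Theorem \ref{A} is false in characteristic $2$.

\section{Decorated sheaves and maximal instability}

\subsection{Definitions and stability}

In this section and the next, $E$ is a torsion free sheaf of rank $r$ on a normal polarized projective variety over an extension of $k$, with function field $K$. We identify subspaces of the generic fibre $E_K$ with saturated subsheaves. Degrees may be divided by a fixed positive integer. We do so on complete intersections, as above, and on a finite cover of a curve we further divide by the degree of the cover.

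The degrees of subspaces lie in a discrete subgroup of $\RR$, are bounded above, and satisfy
\begin{equation}\label{super}
\deg(F\cap F')+\deg(F+F')\geq\deg F+\deg F'\; .
\end{equation}

A basis $e_1,\dots,e_r$ of $E_K$ and weights $\gamma\in\RR^r$ define a \emph{filtration} $\lambda$, with steps $E^{\geq t}=\langle e_i:\gamma_i\geq t\rangle$ and quotients $\gr^tE=E^{\geq t}/E^{>t}$. We say that the basis is \emph{adapted} to $\lambda$. Once a basis is fixed, we identify the filtrations to which it is adapted with $\RR^r$.

Any two filtrations $\lambda,\nu$ have a common adapted basis. The scalar product $(\lambda,\nu)$ of their weight vectors equals $\sum_{t,t'}tt'\dim\gr_\nu^{t'}\gr_\lambda^tE_K$, so it does not depend on the basis. Put $\deg\lambda=\sum_tt\deg\gr^tE$. If $\gamma_1\geq\dots\geq\gamma_r$ and $F_i=\langle e_1,\dots,e_i\rangle$, then
\begin{equation}\label{degree}
\deg\lambda=\sum_{i<r}(\gamma_i-\gamma_{i+1})\deg F_i+\gamma_r\deg E\; .
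\end{equation}
We call $\gamma_i-\gamma_{i+1}$ the \emph{gap} at $F_i$. The proper nonzero steps of $\lambda$ are the $F_i$ with positive gap.

Let $V$ be a finite dimensional rational representation of $\GL_r$, and $V(E_K)$ the associated vector space. A basis of $E_K$ splits each $\varphi\in V(E_K)$ into components $\varphi_\chi$ of weights $\chi\in\ZZ^r$. The number
\[
\lambda(\varphi)=\min\{(\chi,\gamma):\varphi_\chi\neq0\}
\]
does not depend on the adapted basis. We put $\lambda(0)=+\infty$.

\begin{dfn}\label{decorated}
Let $s\geq1$ and $m\geq0$. A \emph{decorated sheaf} of type $(r,s,m)$ is a tuple $\SE=(E;\varphi_1,\dots,\varphi_m;\psi)$, where the $\varphi_j\neq0$ and $\psi$ belong to $V(E_K)$, for some $V$ whose weights satisfy $\sum_i|\chi_i|\leq s$. A filtration $\lambda$ is \emph{admissible} if $\lambda(\psi)\geq0$. For $\tau\in\RR^m_{\geq0}$ we put
\[
f_\tau(\lambda)=\deg\lambda+\sum_j\tau_j\,\lambda(\varphi_j)\; .
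\]
We say that $\SE$ is \emph{$\tau$-semistable} (resp.\ \emph{$\tau$-stable}) if $f_\tau(\lambda)\leq0$ (resp.\ $<0$) for every admissible $\lambda\neq0$.
\end{dfn}

The restriction $\SE|_Y$ to a normal subvariety is defined when $E|_Y$ is torsion free and, at the generic point of $Y$, the sheaf is locally free, the tensors are regular and the $\varphi_j$ do not vanish. The conditions at the generic point hold for general complete intersections, and for all irreducible divisors of large degree.

\begin{ex}\label{examples}
Let $\omega$ generate $\det E_K$ and take $\psi=(\omega,\omega^{-1})$. The admissible filtrations are then those with $\sum\gamma_i=0$. A tensor $\varphi:(E^{\otimes s})^{\oplus c}\to(\det E)^{\otimes b}\otimes W$, with $W$ locally free, gives a decorated sheaf of type $(r,\max\{r,s\},1)$ after trivializing the target over $K$. Our weights are opposite to those of \cite[Section 1.2]{Za}, and $f_\tau$ is the expression defining slope-$\tau$-stability there and in \cite{GS}.

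Adding endomorphisms to $\psi$ selects the filtrations invariant under them. This gives twisted Higgs sheaves and quiver sheaves. In characteristic zero, a tensor $\psi$ with closed orbit and stabilizer $G$ selects the filtrations which come from $G$ (cf.\ \cite[Theorem 3.3]{BMRT}). This gives decorated principal $G$-bundles.
\end{ex}

\begin{lem}\label{concave}
In a fixed basis, $\deg\lambda$ and $\lambda(\varphi_j)$ are concave and positively homogeneous functions on $\RR^r$. The admissible filtrations form a closed convex cone.
\end{lem}

\begin{proof}
The weight of a tensor is a minimum of linear functions. By \eqref{degree} the degree is continuous and linear on each Weyl chamber, and \eqref{super} says that it is concave across each wall.
\end{proof}

\subsection{The Harder--Narasimhan filtration}

The following theorem is the usual convexity argument of Kempf (compare \cite{BT,Co,Ha}). We include the proof because we need the criterion \eqref{crit}.

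\begin{thm}\label{HN}
The function $f_\tau(\lambda)-\frac12\|\lambda\|^2$ has a unique maximizer $\lambda_\tau$ among admissible filtrations. An admissible $\lambda$ equals $\lambda_\tau$ if and only if
\begin{equation}\label{crit}
f_\tau(\lambda)=\|\lambda\|^2\qquad\text{and}\qquad f_\tau(\nu)\leq(\lambda,\nu)\ \text{ for every admissible }\nu\; .
\end{equation}
\end{thm}

We call $\lambda_\tau$ the \emph{Harder--Narasimhan filtration} of $\SE$. By \eqref{crit}, it is zero exactly when $\SE$ is $\tau$-semistable. Otherwise it is, up to scale, the unique maximizer of the Kempf function $f_\tau(\nu)/\|\nu\|$.

\begin{proof}
Choose an adapted basis for each complete flag $F_\bullet$. Sort the flags into finitely many classes according to the sets of weights $\chi$ occurring in each $\varphi_j$ and in $\psi$. Within a class, and for fixed decreasing $\gamma$, admissibility does not depend on the flag, and $f_\tau$ is nondecreasing in each $\deg F_i$. These degrees are discrete and bounded above. By Dickson's lemma, finitely many vectors $(\deg F_i)_i$ dominate all the others in the class. So it is enough to maximize over finitely many flags, and the maximum exists. It is unique by strict concavity in a basis adapted to two maximizers.

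Let $\lambda=\lambda_\tau$. Rescaling $\lambda$ gives the equality in \eqref{crit}. In a common basis $\lambda+\varepsilon\nu$ is admissible and $f_\tau(\lambda+\varepsilon\nu)\geq f_\tau(\lambda)+\varepsilon f_\tau(\nu)$. Letting $\varepsilon\to0^+$ gives the inequality. Conversely, \eqref{crit} implies
\[
f_\tau(\nu)-\tfrac12\|\nu\|^2\leq(\lambda,\nu)-\tfrac12\|\nu\|^2\leq\tfrac12\|\lambda\|^2=f_\tau(\lambda)-\tfrac12\|\lambda\|^2\; .\qedhere
\]
\end{proof}

\begin{lem}\label{covers}
In characteristic zero, $\lambda_\tau$ commutes with pullback by finite covers of smooth projective curves, including finite extensions of the ground field.
\end{lem}

\begin{proof}
Pullback preserves $f_\tau$, the norm and admissibility. On a Galois cover the maximizer is Galois invariant, by uniqueness. Hence it descends and equals the pullback of $\lambda_\tau$. This pullback is then also the maximizer on every intermediate cover.
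\end{proof}

\section{Results on convexity}

Put
\[
B=(2s)^{r-1}\; ,\qquad M=(r+m)!\,(2s)^{r(r+m)}\; .
\]
We call a filtration \emph{elementary} if it is admissible and its weights are integers of absolute value at most $B$.

Let $\Omega=\{\chi\in\ZZ^r:\sum|\chi_i|\leq s\}$. The hyperplanes $(\chi-\chi',\gamma)=0$, for distinct $\chi,\chi'\in\Omega$, cut $\RR^r$ into a fan of pointed cones. Among them are the hyperplanes $\gamma_i=\gamma_j$ and $(\chi,\gamma)=0$.

\begin{lem}\label{elementary}
Fix a basis adapted to an admissible filtration $\lambda$, and let $\sigma$ be the smallest closed cone of the fan containing $\lambda$. Then $\sigma$ lies in a closed Weyl chamber, all its points are admissible, and every $f_\tau$ is linear on it. It is generated by elementary filtrations, and $\lambda$ is a combination of these generators with positive coefficients.

Consequently, stability, semistability and the inequality in \eqref{crit} can be tested on elementary filtrations.
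\end{lem}

\begin{proof}
The point $\lambda$ lies in the relative interior of $\sigma$, where the signs of all the functions $(\chi-\chi',\cdot)$ are constant. This gives the first assertions. A ray of the fan is cut out by $r-1$ independent integer vectors of $\ell^1$-norm at most $2s$. By Cramer's rule it has an integer generator with entries bounded by $B$. For the last assertion, decompose $\nu$ in this way in a basis adapted to both $\nu$ and the filtration being tested.
\end{proof}

We will use two further properties of elementary filtrations $\nu$. The numbers $\nu(\varphi_j)$ are integers of absolute value at most $sB$, so $f_\tau$ takes finitely many values on elementary filtrations above any given bound. Also, the nonzero gaps lie between $1$ and $2B$. So, by \eqref{degree}, a lower bound for $f_\tau(\nu)$ and an upper bound for the degrees of all subspaces give a lower bound for the degrees of the steps of $\nu$.

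\begin{prop}\label{gap}
Suppose that all subspaces of $E_K$ have integer degree. Let $F$ be a proper nonzero step of $\lambda_{\tau^0}$. Then there is $\tau\in\RR^m_{\geq0}$ such that $F$ is a step of $\lambda_\tau$ with gap at least $1/M$.
\end{prop}

\begin{proof}
Fix a basis adapted to $\lambda_{\tau^0}$. Let $\sigma$ be the cone of Lemma \ref{elementary} and $\nu_1,\dots,\nu_l$ its elementary generators. Order the basis so that $\gamma_1\geq\dots\geq\gamma_r$ on $\sigma$; then $F=F_i$ for some $i$. Let $P$ be the set of $(\tau,\gamma)\in\RR^m_{\geq0}\times\sigma$ such that
\begin{equation}\label{poly}
f_\tau(\nu)\leq(\gamma,\nu)\ \text{ for every elementary }\nu\; ,\qquad f_\tau(\nu_j)=(\gamma,\nu_j)\ \text{ for }1\leq j\leq l\; .
\end{equation}
Here $\nu$ runs over the elementary filtrations in all bases.

Since $\lambda_{\tau^0}$ is a positive combination of the $\nu_j$, the equality in \eqref{crit} forces the equalities in \eqref{poly}. Thus $(\tau^0,\lambda_{\tau^0})\in P$. Conversely, if $(\tau,\gamma)\in P$, linearity on $\sigma$ gives $f_\tau(\gamma)=\|\gamma\|^2$, and so $\gamma=\lambda_\tau$.

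For each $\nu$, choose a basis adapted to $\nu$ and to the complete flag $F_\bullet$. It shows that $(\gamma,\nu)$ is a linear function of $\gamma\in\sigma$ whose coefficients are the weights of $\nu$ in some order. Hence $P$ is defined by linear conditions on $(\tau,\gamma)$ with integer constant terms and with integer coefficients of absolute value at most $(2s)^r$. There are finitely many such coefficient vectors and $P\neq\emptyset$, so finitely many conditions suffice. Thus $P$ is a polyhedron, and it contains no line. By Cramer's rule, the coordinates of each vertex have a common denominator at most $M$.

The function $\gamma_i-\gamma_{i+1}$ is positive at $(\tau^0,\lambda_{\tau^0})$. Either it is unbounded on $P$, or it attains its maximum at a vertex. In both cases it takes a value at least $1/M$.
\end{proof}

\section{A Grauert--M\"ulich theorem for decorated sheaves}

In this section $\operatorname{char}k=0$ and $\SE$ is a decorated sheaf on $X$. Let $Z\to S$ be a morphism of smooth varieties whose generic fibre $C$ is a smooth, projective, geometrically connected curve over $k(S)$. Let $q:Z\to X$ be a dominant morphism which maps $C$ into the locus where $E$ is locally free. Assume that $K=k(X)$ is algebraically closed in $L=k(Z)$. Let $T$ be the restriction of $\ker(dq)\subset T_Z$ to $C$. It is a vector bundle with generic fibre $\operatorname{Der}_K(L)$.

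\begin{thm}\label{GM}
Let $F\subset E_K\otimes_KL$ be a step of the Harder--Narasimhan filtration of $q^*\SE|_C$, for any parameter $\tau$. If the gap at $F$ is greater than $-\mu_{\min}(T)$, then $F$ is defined over $K$.
\end{thm}

For lines in $\PP^n$ we have $T=\SO(-1)^{\oplus(n-1)}$. So every step with gap greater than $1$ on the generic line comes from a subsheaf of $E$, whatever the tensors are.

We need two lemmas. Given an admissible filtration $\lambda$, the \emph{leading terms} of $\SE$ are the part of $\varphi_j$ of weight $\lambda(\varphi_j)$, for each $j$, and the part of $\psi$ of weight $0$. They are well defined elements of the generic fibre of $V(\gr_\lambda E)$. Endomorphisms of $\gr_\lambda E$ act on that space through the Lie algebra of $\GL_r$.

\begin{lem}\label{key}
Let $\lambda$ be the Harder--Narasimhan filtration of a decorated sheaf on a smooth projective curve in characteristic zero. Let $N$ be a line bundle, let $a>0$, and let
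\[
u:N\otimes\gr_\lambda E\longrightarrow\gr_\lambda E
\]
be a nonzero morphism which sends $N\otimes\gr^t_\lambda E$ to $\gr_\lambda^{t-a}E$ for all $t$. Suppose that, at the generic point, $u$ annihilates the leading terms. Then $\deg N\leq-a$.
\end{lem}

\begin{proof}
Trivialize $N$ at the generic point. Then $u$ is a nilpotent homogeneous operator on a graded vector space, so it has a homogeneous Jordan basis. This basis is a union of strings $v,uv,\dots,u^pv$ with $u^{p+1}v=0$. Give $u^iv$ the weight $2i-p$, and let $\eta\in\RR^r$ be the resulting vector. We have $\eta\neq0$ because $u\neq0$. Lift the Jordan basis to a basis adapted to $\lambda$, and consider $\lambda+\varepsilon\eta$ for small $\varepsilon>0$. We compare it with $\lambda$ term by term.

\emph{The tensors.} As a diagonal operator, $\eta$ is the semisimple element of an $\mathfrak{sl}_2$-triple with raising operator $u$. In a finite dimensional representation, a vector killed by $u$ has only nonnegative $\eta$-weights. This applies to the leading terms, and the remaining components of the tensors have strictly larger $\lambda$-weight. Hence $\lambda+\varepsilon\eta$ is admissible and
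\[
(\lambda+\varepsilon\eta)(\varphi_j)\geq\lambda(\varphi_j)\; .
\]

\emph{The degree.} The weights $\eta$ filter the bundle $\gr_\lambda E$ by subbundles, with quotients $G_j$, $j\in\ZZ$. Since $\lambda+\varepsilon\eta$ refines $\lambda$, we have $\deg(\lambda+\varepsilon\eta)=\deg\lambda+\varepsilon\sum_jj\deg G_j$. For $j>0$, the power $u^j$ induces a morphism of bundles $N^{\otimes j}\otimes G_{-j}\to G_j$ which is generically an isomorphism. Therefore
\[
\sum_jj\deg G_j=\sum_{j>0}j(\deg G_j-\deg G_{-j})\geq\sum_{j>0}j^2\rk G_j\cdot\deg N=\tfrac12\|\eta\|^2\deg N\; .
\]

\emph{The norm.} A string whose first vector has $\lambda$-weight $t$ contributes to $(\lambda,\eta)$ the amount
\[
\sum_{i=0}^p(t-ia)(2i-p)=-\frac a2\sum_{i=0}^p(2i-p)^2\; .
\]
Thus $(\lambda,\eta)=-\frac a2\|\eta\|^2$.

Altogether, passing from $\lambda$ to $\lambda+\varepsilon\eta$ increases $f_\tau-\frac12\|\cdot\|^2$ by at least
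\[
\tfrac{\varepsilon}{2}\|\eta\|^2(\deg N+a-\varepsilon)\; .
\]
Since $\lambda$ is the maximizer, $\deg N+a\leq0$.
\end{proof}

\begin{lem}\label{lines}
Let $A$ be a semistable bundle on $C$, let $A'\subsetneq A$ be a subbundle, and let $\varepsilon>0$. There are a finite cover $C'\to C$ and a line subbundle $N\subset A_{C'}$, not contained in $A'_{C'}$, with $\deg N\geq\mu(A)-\varepsilon$.
\end{lem}

\begin{proof}
We may assume that $\rho=\rk A\geq2$. On the bundle $\PP(A)$ of lines in $A$, let $\Phi$ be the pullback of a rational divisor of degree $1$ on $C$, and put $\xi=c_1(\SO(1))+\mu(A)\Phi$. Then $\xi^\rho=0$ and $\xi^{\rho-1}\Phi=1$. By \cite[Theorem 3.1]{Mi}, semistability of $A$ means that $\xi$ is nef. So $\xi+\delta\Phi$ is ample for every rational $\delta>0$.

Let $C'$ be a general complete intersection of $\rho-1$ divisors in a large multiple of this class. It is a smooth connected curve, finite over $C$ and not contained in $\PP(A')$. The degree of $N=\SO(-1)|_{C'}$, divided by the degree of the cover, is
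\[
(\mu(A)\Phi-\xi)(\xi+\delta\Phi)^{\rho-1}=\mu(A)-(\rho-1)\delta\; .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{GM}]
Write $E$ also for $q^*E|_C$, and let $\lambda$ be the Harder--Narasimhan filtration on $C$. The local rings of $C$ are local rings of $Z$. A local section $\partial$ of $T$ is a derivation which kills the functions coming from $X$, so it acts on $E$ by an operator $\nabla_\partial$.

Let $a\geq0$ be the least number such that $\nabla_\partial E^{\geq t}\subset E^{\geq t-a}$ for all $t$ and $\partial$. A step whose gap exceeds $a$ is preserved by all the $\nabla_\partial$. Write it in reduced echelon form in a basis of $E_K$. The entries are then killed by $\operatorname{Der}_K(L)$, so they lie in $K$. It is therefore enough to prove that $a>0$ implies $a\leq-\mu_{\min}(T)$.

Suppose that $a>0$. The Leibniz term does not lower the filtration, so $\nabla$ induces a morphism of vector bundles
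\[
u:T\longrightarrow\bigoplus_t\mathcal{H}om(\gr^tE,\gr^{t-a}E)\; .
\]
It is nonzero by the choice of $a$.

We claim that each $u(\partial)$ annihilates the leading terms. In a basis adapted to $\lambda$ we have $\nabla_\partial=\partial+\Gamma$. The components of the matrix $\Gamma$ have weight at least $-a$, and the one of weight $-a$ is $u(\partial)$. Let $\varphi$ be one of the tensors and $w$ the weight of its leading term. Since $\varphi$ is defined over $K$, we have $\partial\varphi+\Gamma\cdot\varphi=0$. All the components of $\varphi$ and of $\partial\varphi$ have weight at least $w$. The part of weight $w-a$ of this equation is the claim.

Let $T_i$ be the first step of the usual Harder--Narasimhan filtration of $T$ on which $u$ is nonzero. Then $u|_{T_i}$ factors through the semistable bundle $A=T_i/T_{i-1}$, and $\mu(A)\geq\mu_{\min}(T)$. Apply Lemma \ref{lines} with $A'$ the kernel of this map. By Lemma \ref{covers}, the pullback of $\lambda$ is the Harder--Narasimhan filtration on $C'$. The restriction of $u$ to $N$ satisfies the hypotheses of Lemma \ref{key}, because annihilating the leading terms is a linear condition. Hence $\mu_{\min}(T)-\varepsilon\leq\deg N\leq-a$ for every $\varepsilon>0$.
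\end{proof}

\section{Proof of Theorem \ref{A}: the filtration restricts}

Put $g=H^n$, $e=2gM$ and $R=\binom{e+n}{n}-1$. Choose $d_0\geq e$ such that, for all $d\geq d_0$, the space $S_d=H^0(\PP^N,\SO(d))$ surjects onto $H^0(X,\SO_X(d))$ and
\begin{equation}\label{bound}
\frac1d\left[\binom{d+n}{n}-(n-1)d-1\right]>\frac{gR^2}{4}\; .
\end{equation}

We use three known results in characteristic zero.
\begin{itemize}
\item The kernel of $H^0(\PP^n,\SO(e))\otimes\SO\to\SO(e)$ is slope semistable \cite[Lemma 1.4.5]{HL}.
\item Slope semistability is preserved by pullback under finite surjective maps of normal varieties \cite[Lemma 3.2.2]{HL}.
\item If \eqref{bound} holds, a slope semistable sheaf of rank $R$ on $X$ remains semistable on a general complete intersection of $n-1$ members of $|dH|$. This is Flenner's theorem \cite{Fl}, \cite[Theorem 7.1.1]{HL}.
\end{itemize}

Fix $d\geq d_0$. Let $S=S_d^{\oplus(n-1)}$, let $Z\subset S\times X$ be the universal zero locus, and let $C$ be the generic fibre of $Z\to S$. The projection $q:Z\to X$ is the total space of $\mathcal K_d^{\oplus(n-1)}$, where
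\[
\mathcal K_d=\ker\big(S_d\otimes\SO_X\to\SO_X(d)\big)\; .
\]
Thus $L/K$ is purely transcendental and $T=\mathcal K_d^{\oplus(n-1)}|_C$. The curve $C$ avoids every closed subset of $X$ of codimension $2$, so Theorem \ref{GM} applies.

\begin{lem}\label{integral}
Every subspace of $E_K\otimes_KL$ has integer degree on $C$. A subspace defined over $K$ has the same degree on $C$ as on $X$.
\end{lem}

\begin{proof}
A subspace extends to a saturated subsheaf of $q^*E$. Since $q$ is a vector bundle, the determinant of this subsheaf is $q^*\mathcal L$ for a line bundle $\mathcal L$ on $X$. Its degree on $C$, divided by $d^{n-1}$, is $\mathcal L\cdot H^{n-1}$. If the subspace comes from a saturated subsheaf $F\subset E$, we can take $\mathcal L=\det F$.
\end{proof}

\begin{lem}\label{syzygy}
We have $\mu_{\min}(T)>-1/M$.
\end{lem}

\begin{proof}
Let $W\subset S_1$ be a subspace of dimension $n+1$ without base points on $X$. It defines a finite map $X\to\PP^n$. By the three results above, the bundle
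\[
\mathcal K_W=\ker\big(\Sym^eW\otimes\SO_X\to\SO_X(e)\big)
\]
is semistable on $C$. Its slope is $-eg/R$. Since $R\geq e(e+3)/2$, this is at least $-2g/(e+3)>-1/M$.

Multiplication gives maps $\mathcal K_W\otimes S_{d-e}\to\mathcal K_d$. The fibre of $\mathcal K_d$ at a point $x$ is spanned by products $\ell\,\ell'^{\,e-1}h$, where $\ell$ is a general linear form vanishing at $x$, the linear form $\ell'$ is general, and $h\in S_{d-e}$. Such forms $\ell,\ell'$ cut $X$ in codimension $2$, so both belong to some $W$. Hence finitely many copies of bundles $\mathcal K_W$ generate $\mathcal K_d$ generically. Every nonzero quotient bundle of $T$ therefore receives a nonzero map from some $\mathcal K_W|_C$. Applying this to the semistable quotient of smallest slope gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{The generic curve.} Let $F$ be a proper nonzero step of the Harder--Narasimhan filtration on $C$ for the parameter $\tau$. By Lemma \ref{integral} and Proposition \ref{gap}, there is a parameter for which $F$ is a step with gap at least $1/M$. By Lemma \ref{syzygy} and Theorem \ref{GM}, $F$ is defined over $K$.

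The whole filtration for $\tau$ is therefore defined over $K$. Pullback from $X$ to $C$ preserves $f_\tau$, the norm and admissibility. So this filtration is also the maximizer on $X$; that is, it is the Harder--Narasimhan filtration $\lambda$ of $\SE$.

\emph{General curves.} There is a dense open set $U\subset S$ over which the curves are smooth, the sheaves $E$ and $\gr_\lambda E$ are locally free along them, and the tensors restrict with the same $\lambda$-weights. On these curves $\lambda$ is admissible and satisfies the equality in \eqref{crit}. If it is not the Harder--Narasimhan filtration, some elementary $\nu$ satisfies $f_\tau(\nu)>(\lambda,\nu)$.

Over $U$, the degrees of subbundles are uniformly bounded above. By the remarks after Lemma \ref{elementary}, the degrees of the steps of such a $\nu$ are then uniformly bounded below. So these filtrations are parametrized by a relative flag scheme of finite type over $U$. On this scheme $\deg\nu$, $\nu(\varphi_j)$, $\nu(\psi)$ and $(\lambda,\nu)$ are constructible functions. Hence the curves on which such a $\nu$ exists form a constructible subset of $U$. If it were dense, such a $\nu$ would exist on $C$ after a finite extension of $k(S)$, contrary to Lemma \ref{covers}. This proves the theorem for $c=n-1$.

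\emph{General complete intersections.} Let $Y$ be general of codimension $c<n-1$. Then $\lambda|_Y$ is admissible and satisfies the equality in \eqref{crit}. Moreover, the theorem holds for a general complete intersection curve in $Y$. A filtration on $Y$ violating the inequality in \eqref{crit} would still violate it on such a curve. Hence none exists.
\end{proof}

\section{Proof of Theorem \ref{B}: restriction to normal divisors}

The characteristic is now arbitrary, and $g=H^n$ as before. The constants in the symbols $O(\cdot)$ do not depend on $d$ or $D$. We use two known results.
\begin{itemize}
\item The saturated subsheaves of $E$ whose degree is bounded below form a bounded family. This is Grothendieck's lemma \cite[Lemma 1.7.9]{HL}.
\item There is a constant $\beta=\beta(X,H,r)$ such that $g\,(c_1^2-2\rho\ch_2)(G)\,H^{n-2}\geq-\beta$ for every slope semistable sheaf $G$ of rank $\rho\leq r$. This is Langer's form of Bogomolov's inequality \cite[Theorem 3.3]{La}.
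\end{itemize}
Let $G$ be torsion free of rank $r$, with Harder--Narasimhan factors of ranks $r_i$ and slopes $\mu_i$. Apply the second result and the Hodge index theorem to each factor. Summing gives
\begin{equation}\label{bog}
2g\ch_2(G)H^{n-2}\leq\sum_ir_i\mu_i^2+O(1)\; .
\end{equation}

\subsection{Extension of subsheaves}

\begin{lem}\label{extend}
For every $c_0$ there is $c_1$ such that the following holds for $d\gg0$. Let $D\in|dH|$ be normal with $E|_D$ torsion free, and let $F\subset E|_D$ be saturated with $\deg F\geq-c_0$. Then there is a saturated subsheaf $A\subset E$ with $\deg A\geq-c_1$ such that $F$ is the saturation of $A|_D$.

Moreover, $\deg F=\deg A+O(1/d)$. The two degrees are equal if $E/A$ is reflexive at all the points of $D$ which have codimension $2$ in $X$.
\end{lem}

\begin{proof}
Let $Q=E|_D/F$ have rank $\rho$, let $G=\ker(E\to Q)$, and put $b=dg$. The ordinary degree of $Q$ is at most $d(\deg E+c_0)$. As $D$ is smooth in codimension $1$, Riemann--Roch gives $2g\ch_2(G)H^{n-2}\geq\rho b^2-O(d)$. By \eqref{bog}, the slopes of $G$ satisfy
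\[
\sum r_i\mu_i^2\geq\rho b^2-O(d)\; ,\qquad\sum r_i\mu_i=\deg E-\rho b\; .
\]
Since $E(-D)\subset G\subset E$, there is a constant $c_2\geq0$ with $-b-c_2\leq\mu_i\leq c_2$. It follows that
\[
\sum r_i(c_2-\mu_i)(\mu_i+b+c_2)=-\sum r_i\mu_i^2-b\sum r_i\mu_i+rc_2(b+c_2)\leq O(d)\; .
\]
In each summand the two factors are nonnegative and their sum is at least $d$. So one of them is $O(1)$, which means that $\mu_i=O(1)$ or $\mu_i=-b+O(1)$. By the formula for $\sum r_i\mu_i$, the slopes of the second kind have total rank $\rho$.

The slopes of the first kind thus give a subsheaf $A_0\subset G$ of rank $r-\rho$ and degree $O(1)$. Let $A$ be its saturation in $E$. Then $\deg A-\deg A_0=O(1)<b$, so $A=A_0$ at the generic point of $D$. There $A$ is a direct summand of $E$ which maps to zero in $Q$. Comparing ranks, $A|_D$ and $F$ agree generically.

Put $E'=E/A$. The sheaf $F/(A|_D)$ is the torsion of $E'|_D$. Since $E'^{\vee\vee}|_D$ is torsion free, this torsion is
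\[
\mathcal{T}or_1(E'^{\vee\vee}/E',\SO_D)\subset(E'^{\vee\vee}/E')(-D)\; .
\]
The sheaves $E'$ form a bounded family, so the $(n-2)$-dimensional degree of this torsion is bounded. It is zero under the last hypothesis of the lemma. Dividing by $d$ gives the claims on degrees.
\end{proof}

\subsection{Singularities of filtrations with $f_\tau=0$}

For a torsion free sheaf $G$ on $X$, let $z(G)$ be the effective cycle of codimension $2$ defined by $G^{\vee\vee}/G$. For a filtration $\nu$, put $z(\nu)=\sum_tz(\gr_\nu^tE)$.

\begin{lem}\label{cycle}
If $\SE$ is $\tau$-semistable, there is a cycle $z_0$ such that $z(\nu)\leq z_0$ for every admissible $\nu$ with $f_\tau(\nu)=0$.
\end{lem}

\begin{proof}
Let $0\to G'\to G\to G''\to0$ be an exact sequence of torsion free sheaves. Then $z(G')+z(G'')-z(G)$ is the cycle of the cokernel of $G^{\vee\vee}\to G''^{\vee\vee}$. It is effective, and it vanishes if the sequence splits outside codimension $2$. In particular, $z$ does not decrease when a filtration is refined.

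Let $\mathcal Z$ be the set of admissible filtrations with $f_\tau=0$. By Lemma \ref{elementary}, each step of a member of $\mathcal Z$ is a step of an elementary member of $\mathcal Z$. These steps have degree bounded below, so they form a bounded family. We can thus choose $\nu_0\in\mathcal Z$ with $z(\nu_0)H^{n-2}$ maximal. Put $z_0=z(\nu_0)$.

Let $\nu\in\mathcal Z$, and join it to $\nu_0$ by a segment in a common basis, with direction $\eta$. On the segment $f_\tau$ is concave, nonpositive and zero at the ends, so it vanishes. Being a sum of concave functions, it forces $\deg$ to be affine there.

Let $\nu'$ be an interior point and $G=\gr_{\nu'}E$. The generic fibre of $G$ is graded by $\eta$. The sum of the derivatives of $\deg$ at $\nu'$ in the directions $\eta$ and $-\eta$ is
\[
0=\int_\RR\big(\deg G^{\eta\geq t}+\deg G^{\eta<t}-\deg G\big)\,dt\; .
\]
The integrand is nonpositive by \eqref{super}, so it vanishes. Hence $G^{\eta\geq t}\oplus G^{\eta<t}\to G$ is an isomorphism outside codimension $2$. By the first paragraph, $z(\nu'\pm\varepsilon\eta)=z(\nu')$ for small $\varepsilon$.

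So $z$ has a constant value $z'$ on the open segment. Interior points near an end refine that end, so $z'\geq z(\nu)$ and $z'\geq z_0$. By maximality, $z'=z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let the $\Sigma_i$ be the components of $z_0$. Let $\nu\neq0$ be an elementary filtration of $\SE|_D$ with $f_\tau(\nu)\geq0$. By Lemma \ref{elementary}, it is enough to show that no such $\nu$ exists in case (1), and that $f_\tau(\nu)=0$ in case (2).

Embed $E$ in some $\SO_X(l)^{\oplus r}$. This map is an isomorphism outside a fixed divisor, so it remains injective on $D$ for $d\gg0$. The degrees of subsheaves of $E|_D$ are therefore uniformly bounded above, and those of the steps $F_1\subset\dots\subset F_p$ of $\nu$ are uniformly bounded below. By Lemma \ref{extend}, the steps come from subsheaves $A_1,\dots,A_p$ of $E$ which belong to a fixed bounded family.

For a tuple $(A_1,\dots,A_p)$ in this family, consider the following conditions on a point $x\in X$.
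\begin{itemize}
\item The sheaves $E$ and $E/A_i$ are locally free at $x$, and the maps $A_i\to E/A_{i+1}$ have their generic rank there.
\item The tensors are regular at $x$. If the $A_i$ form a flag, then for every choice of integer weights bounded by $B$, the tensors have the same weights at $x$ as at the generic point of $X$.
\end{itemize}
These conditions are constructible in the tuple and in $x$, and they hold generically for each tuple. So they hold outside a proper closed subset whose degree is bounded independently of the tuple. The divisor $D$ is irreducible, so for $d\gg0$ they hold at its generic point.

It follows that the $A_i$ form a flag. With the weights of $\nu$ they define a nonzero elementary filtration $\tilde\nu$ of $\SE$, and $\tilde\nu(\varphi_j)=\nu(\varphi_j)$. By Lemma \ref{extend},
\[
0\leq f_\tau(\nu)=f_\tau(\tilde\nu)+O(1/d)\; .
\]
On $X$, the negative values of $f_\tau$ on elementary filtrations are bounded away from $0$. Hence $f_\tau(\tilde\nu)=0$ for $d\gg0$.

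In case (1) this contradicts stability. In case (2) we have $z(E/A_i)\leq z(\tilde\nu)\leq z_0$ by Lemma \ref{cycle}. So $E/A_i$ is reflexive at the points of $D$ of codimension $2$ in $X$. Then $\deg F_i=\deg A_i$ by Lemma \ref{extend}, and $f_\tau(\nu)=0$.
\end{proof}

\section{An example in characteristic $2$}\label{beyond}

Let $\operatorname{char}k=2$, $X=\PP^2$, $K=k(x,y)$ and $E=\SO^{\oplus3}$. Take $\psi=(\omega,\omega^{-1})$ as in Example \ref{examples}, and the quadratic form
\[
\varphi=t_1^2+xt_2^2+yt_3^2\in\Sym^2(E_K^\vee)\; .
\]
In any basis $e_i$, with dual coordinates $t_i'$, it has the form $\sum\varphi(e_i)\,t_i'^{\,2}$. The elements $1,x,y$ are linearly independent over $K^2$, so no $\varphi(e_i)$ vanishes. Hence $\lambda(\varphi)=-2\max\gamma_i<0$ for every admissible $\lambda\neq0$. Since $\deg\lambda\leq0$, the decorated sheaf is $\tau$-stable for all $\tau>0$.

Now let $D$ be a smooth plane curve of degree at least $2$. We have $[k(D):k(D)^2]=2$, so $1,x,y$ become dependent over $k(D)^2$. There is thus a basis over $k(D)$ with $\varphi(e_1)=0$. The weights $(2,-1,-1)$ give $f_\tau(\lambda)=\deg\lambda+2\tau$, which is positive for large $\tau$. So no degree $d$ works for all $\tau$, and Theorem \ref{A} does not extend to this characteristic.

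\end{document}
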